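\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\fX}{\mathfrak X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
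\DeclareMathOperator{\trdeg}{trdeg}
\let\ges\geqslant
\let\les\leqslant

\begin{document}

\title[Partially ample normal bundles and the G2 property]
{A short proof of the G2 property for subvarieties with partially ample normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Halic's theorem that a connected local complete
intersection $Y$ with $(\dim Y-1)$-ample normal bundle is G2 and satisfies the
formal principle. It rests on the Frobenius map in top-degree cohomology and on
one count of sections.
\end{abstract}

\maketitle

\section*{Introduction}

Hartshorne~\cite[Section 6]{hart-cdav} proved that a connected,
positive-dimensional local complete intersection (lci) $Y$ with ample normal
bundle in a smooth projective variety $X$ is G2. This means that the rational
functions on the formal completion $\hat X_Y$ form a finite extension of $K(X)$.
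Gieseker~\cite{gskr} showed that the G2 property implies the formal principle:
$\hat X_Y$ determines $X$ near $Y$, in the \'etale topology.

Less positivity is enough. Griffiths~\cite{griff} and
Commichau--Grauert~\cite{cg} obtained analytic formal principles from curvature
conditions. In the algebraic setting, B\u{a}descu--Schneider~\cite{bs} treated
globally generated, partially ample normal bundles, and Chen~\cite{chen} gave a
criterion for the formal principle when $Y$ is smooth. Halic~\cite{halic} proved
the theorem below, which he states for projective $X$. Partial ampleness is meant
in the cohomological sense of Arapura and Totaro~\cite{arap,tot}.

\begin{mainthm}[cf.~\ref{cor:G2},~\ref{thm:formal}]
Over an algebraically closed field of characteristic zero, consider a connected,
projective, lci subscheme $Y$ of positive dimension in a variety $X$ which is
non-singular along $Y$. If the normal bundle of $Y$ is $(\dim Y-1)$-ample, then
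$K(\hat X_Y)$ is finite over $K(X)$, and $(X,Y)$ satisfies the formal principle.
\end{mainthm}

The proof in~\cite{halic} first bounds the growth of sections on $\hat X_Y$. For
this it uses Totaro's uniform vanishing theorem and the sub-additivity of
regularity, both of which depend on Koszul resolutions of the diagonal. It then
appeals to Hartshorne's proof of \cite[Theorem 6.7]{hart-cdav} and to Gieseker's
theorem.

The proof given here assumes none of these results; it needs only textbook facts.
There are two simplifications. First, the hypothesis concerns cohomology in the
top degree, which is right exact. So no resolution is required, and one explicit
surjection in characteristic $p$ gives the vanishing we need
(cf.~\ref{lm:frob}). Second, in the estimate
$h^0(\cM\otimes\cL^b)\les Cb^{\dim X}$ for formal line bundles, we take $C$
\emph{independent of $\cM$}. This bounds the number of formal functions that are
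linearly independent over $K(X)$, so algebraicity and finite generation need no
separate proofs (cf.~\ref{thm:field}). The passage from G2 to the formal principle
is not new, but we include its proof. Two examples at the end concern reducible
and non-reduced $Y$, which are allowed throughout.

\section{Background material and a vanishing result}

\begin{notation}\label{not}
The ground field $\kk$ is algebraically closed, of characteristic zero. Ambient
schemes are of finite type over $\kk$, and varieties are integral.

We denote by $\fX$ a connected, regular, noetherian formal scheme over $\kk$,
with a subscheme of definition $Y$ which is projective, lci in $\fX$, and of
dimension $d\ges1$. The main case is $\fX=\hat X_Y$. Let $\cI$ be the ideal of
$Y$, let $\cN:=(\cI/\cI^2)^\vee$ be the normal bundle, $\nu$ its rank, and
$n:=d+\nu$. We assume $\nu\ges1$, since otherwise $\fX=Y$ is a smooth projective
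variety and the results are obvious.

The sheaf $\cK$ of total quotient rings of $\cO_\fX$ has stalks
$\operatorname{Frac}(\cO_{\fX,y})$. Its global sections form the field $K(\fX)$
of \emph{formal rational functions} (cf.~\cite[\S1]{hm}).
\end{notation}

\subsection{$(\dim Y-1)$-ample normal bundles}

\begin{definition}[cf.~\cite{arap,tot}]
The bundle $\cN$ is \emph{$(d-1)$-ample} if every coherent sheaf $G$ on $Y$
satisfies $H^d(Y,G\otimes\Sym^a\cN)=0$ for $a\gg0$.
\end{definition}

We work on the projective bundle
\[
\pi:P:=\Proj(\Sym^\bullet\cN^\vee)\to Y,
\]
with tautological quotient line bundle $\xi$. As $Y$ is connected and lci, $P$ is
connected and Cohen--Macaulay. Thus $P$ has pure dimension $n-1$ and no embedded
points. The lci condition also gives
\begin{equation}\label{eq:gr}
\cI^a/\cI^{a+1}=\Sym^a\cN^\vee=\pi_*\xi^a,\qquad a\ges0.
\end{equation}
For $c\ges\nu$, the only non-zero direct image of $\xi^{-c}$ is
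$R^{\nu-1}\pi_*\xi^{-c}=\Sym^{c-\nu}\cN\otimes\det\cN$. This is
\cite[Exercise III.8.4]{hart-ag}, since symmetric powers commute with duals in
characteristic zero. Hence, if $\cN$ is $(d-1)$-ample and $B\in\Pic(Y)$, then
\begin{equation}\label{eq:hyp}
H^{n-1}(P,\xi^{-c}\otimes\pi^*B)
=H^d(Y,\Sym^{c-\nu}\cN\otimes\det\cN\otimes B)=0,\qquad c\gg0.
\end{equation}

\subsection{Vanishing in a linear range}
The next two statements are top-degree variants of results of
Arapura~\cite[Theorem 5.4]{arap} and Totaro~\cite[Theorems 5.1, 6.3, 9.1]{tot}.
The idea of using Frobenius modulo many primes comes from their work. What is
special to the top degree is the direct proof.

\begin{lemma}\label{lm:frob}
Let $Z\subset\PP^r_\kk$ be a closed subvariety of dimension $m$, and
$B\in\Pic(Z)$. If $H^m(Z,B(-r))=0$, then $H^m(Z,B^p)=0$ for infinitely many
primes $p$.
\end{lemma}

\begin{proof}
Choose models of $Z\subset\PP^r$ and $B$ over a finitely generated subring
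$R\subset\kk$. After inverting a non-zero element of $R$, the model of $Z$ is
flat, with $m$-dimensional fibres, and the hypothesis holds on every fibre, by
semicontinuity~\cite[III.12.8]{hart-ag}. For any $l\ges1$, a maximal ideal of
$R[1/l!]$ has a finite residue field $F$ of characteristic $p>l$. By
semicontinuity again, it suffices to prove that $H^m(Z_F,B^p)=0$.

On $Z_F$, consider the homomorphism of sheaves of abelian groups
\[
\Phi:\bigoplus_\mu B(-r)\longrightarrow B^p,\qquad
(s_\mu)\longmapsto\sum_\mu\mu\cdot s_\mu^p,
\]
where $\mu$ runs over the monomials of degree $rp$ in the homogeneous
coordinates. We check that $\Phi$ is onto on stalks. Trivialize $B$ locally and
pass to a standard affine chart with coordinates $t_1,\dots,t_r$. The $\mu$
become the monomials $t^\alpha$ with $|\alpha|\les rp$. Let $g/h$ be a germ of a
function on $Z_F$, with $g,h\in F[t]$ and $h$ non-zero at the given point. As $F$
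is perfect, we can write
$gh^{p-1}=\sum_{0\les\alpha_i<p}t^\alpha g_\alpha^p$ with $g_\alpha\in F[t]$.
Then $g/h=\sum t^\alpha(g_\alpha/h)^p$ lies in the image of $\Phi$.

On a noetherian space of dimension $m$, every sheaf of abelian groups has
$H^{m+1}=0$ \cite[III.2.7]{hart-ag}. Applying this to the kernel, we see that
$\Phi$ is onto on $H^m$.
\end{proof}

\begin{proposition}\label{prop:linear}
Let $Z\subset\PP^r_\kk$ be as above, $\xi\in\Pic(Z)$, and suppose that
$H^m(Z,\xi^{-c}(-r-2))=0$ for some $c\ges1$. Then
\[
H^0(Z,\xi^a(b))=0\qquad\text{for all } b\ges1,\ a\ges cb.
\]
\end{proposition}

\begin{proof}
The dualizing sheaf $\omega_Z$ has generic rank one, and
$H^m(Z,G)^\vee=\operatorname{Hom}(G,\omega_Z)$ for coherent $G$
\cite[III.7.5]{hart-ag}. So Lemma~\ref{lm:frob}, for $B=\xi^{-c}(-2)$, gives
\begin{equation}\label{eq:p}
H^0(Z,\omega_Z\otimes\xi^{cp}(2p))=0\qquad\text{for infinitely many }p.
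\end{equation}
Suppose that $0\neq s\in H^0(Z,\xi^a(b))$. Write $cp=ja+l$ with $0\les l<a$. Then
$jb\les ja/c\les p$, so $2p-jb\ges p$. Since $l$ takes finitely many values,
$\omega_Z\otimes\xi^l(2p-jb)$ is globally generated for $p\gg0$. It then has a
section $u$ which is non-zero at the generic point, and $s^ju$
contradicts~\eqref{eq:p}.
\end{proof}

\section{Growth of sections and the G2 property}

In this section the notation is that of~\ref{not}, and $\cN$ is $(d-1)$-ample.

\subsection{Growth of sections}
As in \cite[Theorem 6.2]{hart-cdav} and \cite[Proposition 2.4]{halic}, we filter
sections by their order along $Y$. The point to note is the order of the
quantifiers.

\begin{proposition}\label{prop:count}
For every $\cL\in\Pic(\fX)$ there is a constant $C$ such that, for every
$\cM\in\Pic(\fX)$,
\[
h^0(\fX,\cM\otimes\cL^b)\les Cb^n\qquad\text{for }b\gg0.
\]
The threshold for $b$ may depend on $\cM$, but $C$ does not.
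\end{proposition}

\begin{proof}
Let $L,M$ be the pull-backs of $\cL,\cM$ to $P$. We first make three choices,
none of which involves $\cM$.

(i) Take $A\in\Pic(Y)$ with $\xi\otimes\pi^*A$ ample. Embed $P\subset\PP^r$ by a
power of this bundle, so high that $\xi^{-1}(1)$ and $L^{-1}(1)$ are globally
generated.

(ii) By~\eqref{eq:hyp}, there is $c\ges1$ with $H^{n-1}(P,\xi^{-c}(-r-2))=0$.
Since $H^{n-1}$ is right exact, the same holds on each irreducible component of
$P$. Components are taken with their reduced structure, so
Proposition~\ref{prop:linear} applies to them.

(iii) There is a chain of coherent ideals
$\cO_P=J_0\supset J_1\supset\dots\supset J_l=0$ with
\[
J_{i-1}/J_i\hookrightarrow\cO_{Z_i}(e_i),
\]
where the $e_i$ are integers and the $Z_i$ are components of $P$, possibly
repeated. Indeed, $P$ has no embedded points, so an ideal $J\neq0$ is non-zero at
the generic point of some component $Z$. The same is then true of
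$\mathcal Hom(J,\cO_Z)$. Hence, for $e\gg0$, some map $J\to\cO_Z(e)$ is non-zero
at that point, and we take its kernel as the next ideal. The process stops,
because the sum of the lengths at the generic points drops at each step.

\smallskip
The $\cI$-adic filtration of $H^0(\fX,\cM\otimes\cL^b)$ is separated. By
\eqref{eq:gr} and (iii),
\[
h^0(\fX,\cM\otimes\cL^b)
\les\sum_{a\ges0}h^0(P,\xi^a\otimes M\otimes L^b)
\les\sum_{i=1}^l\sum_{a\ges0}h^0(Z_i,\xi^a\otimes M(e_i)\otimes L^b).
\]
On the variety $Z_i$, both $\xi$ and $L$ embed in $\cO_{Z_i}(1)$ by (i), and
$M(e_i)$ embeds in $\cO_{Z_i}(b)$ for $b\gg0$. For such $b$ and all $a\ges0$, we
obtain injections of line bundles on $Z_i$:
\[
\xi^a\otimes M(e_i)\otimes L^b\hookrightarrow\xi^a(2b)
\hookrightarrow\cO_{Z_i}(a+2b).
\]
By (ii), the middle one has no non-zero sections when $a\ges2cb$. Therefore
\[
h^0(\fX,\cM\otimes\cL^b)\les
2cb\sum_{i=1}^l h^0\bigl(Z_i,\cO_{Z_i}(2cb+2b)\bigr).
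\]
For large $b$, the right-hand side is a polynomial in $b$ of degree $n$, and it
does not depend on $\cM$.
\end{proof}

\subsection{The G2 property}
Controlling a field of meromorphic functions by counting monomials goes back to
Siegel~\cite{siegel} and, for pseudoconcave spaces, to Andreotti~\cite{andr}.
Calegari--Dimitrov--Tang~\cite{cdt} bound linear dimensions over a field of
rational functions in an arithmetic setting. Bost--Charles~\cite[\S2.2]{bc} use a
uniform degree bound for germs of surfaces. We follow the same principle.

\begin{theorem}[{cf.~\cite[Theorem 2.5]{halic}}]\label{thm:field}
If $x_1,\dots,x_n\in K(\fX)$ are algebraically independent over $\kk$, then
$K(\fX)$ is finite over $\kk(x_1,\dots,x_n)$. In particular
$\trdeg_\kk K(\fX)\les n$, and in case of equality $K(\fX)$ is finitely generated
over $\kk$.
\end{theorem}

\begin{proof}
Any finitely many $f_j\in K(\fX)$ are global sections of one invertible subsheaf
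of $\cK$. To see this, let $\cJ$ be the ideal of those $g\in\cO_\fX$ for which
all $gf_j$ are regular. It is coherent: if locally $f_j=u_j/v$, it is the
annihilator of the $u_j$ in $\cO_\fX/(v)$. Its stalks are non-zero and principal,
because regular local rings are factorial. So $\cJ$ is invertible, and
$\cJ^{-1}$ is the required subsheaf.

Fix such a sheaf $\cL$ for $1,x_1,\dots,x_n$, and let $C$ be the constant given
by~\ref{prop:count}. Let $f_1,\dots,f_\rho\in K(\fX)$ be linearly independent
over $\kk(x_1,\dots,x_n)$, and choose such a sheaf $\cM$ for them. The products
$f_jx^\alpha$, with $|\alpha|\les b$, are $\kk$-linearly independent sections of
$\cM\otimes\cL^b\subset\cK$. Thus
\[
\rho\binom{b+n}{n}\les Cb^n\qquad\text{for }b\gg0,
\]
so $\rho\les n!\,C$. Hence $[K(\fX):\kk(x_1,\dots,x_n)]\les n!\,C$.
\end{proof}

\begin{corollary}[{cf.~\cite[Corollary 2.6]{halic}}]\label{cor:G2}
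Let $Y$ be a connected, projective, lci closed subscheme of a scheme $X$ which is
non-singular along $Y$. If $\dim Y\ges1$ and the normal bundle is
$(\dim Y-1)$-ample, then $Y$ is G2 in $X$.
\end{corollary}

\begin{proof}
We may replace $X$ by the connected component of its non-singular locus that
contains $Y$. Then $X$ is integral of dimension $n$. Apply~\ref{thm:field} to a
transcendence basis of $K(X)\subset K(\hat X_Y)$.
\end{proof}

\subsection{The formal principle}
That G2 implies the next statement is due to Gieseker~\cite[Theorem 4.2]{gskr}.
We prove it by normalizing the closure of the formal graph. This is a known
device; compare Bost's treatment of algebraic formal subschemes~\cite{bost}.

\begin{theorem}[{cf.~\cite[Theorem 2.7]{halic}}]\label{thm:formal}
Let $(X,Y)$ be as in~\ref{cor:G2}. Suppose that $Y$ is also a closed subscheme of
a scheme $X'$, and that the identity of $Y$ extends to a $\kk$-isomorphism
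$\hat X_Y\cong\hat X'_Y$. Then $Y$ has a common \'etale neighbourhood in $X$ and
$X'$: there are a closed immersion $Y\hookrightarrow W$ and \'etale morphisms
$X\leftarrow W\to X'$ inducing the identity on $Y$.
\end{theorem}

\begin{proof}
Identify both completions with $\fX$. The schemes $X$ and $X'$ have the same
completed local rings along $Y$. After shrinking them, both are therefore
integral and non-singular, of dimension $n$. Their function fields lie in
$K:=K(\fX)$, which is finite over $K(X)$ by~\ref{cor:G2}. Take the closure of the
image of $\Spec K\to X\times X'$, and let $W$ be its normalization in $K$. Then
$W$ is normal, of dimension $n$, and finite over $X\times X'$.

Over a product $V\times V'$ of non-empty affine open sets, $W$ is the spectrum of
the integral closure in $K$ of the ring generated by $\cO(V)$ and $\cO(V')$. For
$y\in Y\cap V\cap V'$, this integral closure lies in $\cO_{\fX,y}$, since the
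latter is normal. These inclusions lift the natural map $\fX\to X\times X'$ to a
morphism $\gamma:\fX\to W$. The restriction of $\gamma$ to $Y$ is a closed
immersion, because $Y\to X\times X'$ is one.

Let $y\in Y$ be a closed point and $w=\gamma(y)$. The composition
\[
\hat\cO_{X,y}\longrightarrow\hat\cO_{W,w}\longrightarrow\hat\cO_{\fX,y}
\]
is an isomorphism, so the second arrow is onto. By Zariski's theorem, the
completed local rings of a normal variety are
domains~\cite[Ch.~VIII, \S13]{zs}. A proper quotient of the $n$-dimensional
domain $\hat\cO_{W,w}$ has dimension less than $n$, so both arrows are
isomorphisms. Thus $W\to X$ is \'etale at $w$, and so is $W\to X'$, by the same
argument. Replace $W$ by the open set on which both maps are \'etale.
\end{proof}

One may also require $Y\subset W$ to be the full preimage of $Y$ under both maps.
Indeed, a section of an \'etale morphism is an open immersion, so the rest of each
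preimage is closed in $W$ and can be removed.

\section{Examples of reducible subschemes}

The following examples explain why the proof of~\ref{prop:count} keeps the normal
bundle of the whole scheme $Y$ and runs over all its components. For curves,
$(\dim Y-1)$-ample means ample.

\begin{example}
Let $X$ be the blow-up of $\PP^2$ at a point, $E$ the exceptional curve, and $F$
a fibre of the ruling. The divisor $Y=E+2F$ has $Y\cdot E=Y\cdot F=1$, so
\ref{cor:G2} applies to it. But $(E+F)\cdot E=0$, $E^2=-1$ and $F^2=0$. Thus the
hypothesis passes neither to $Y_{\rm red}$ nor to a component of $Y$.
\end{example}

\begin{example}
Blow up, in addition, a point of $E$. Let $E_1$ be the strict transform of $E$
and $E_2$ the new exceptional curve. The normal bundle of $Y=E_1+3E_2$ has degree
$1$ on $E_1$. However, $Y$ is contracted to a point of $\PP^2$, so its field of
formal rational functions contains $\kk[[u,v]]$, and $Y$ is not G2. Thus
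positivity on a single component is not enough.
\end{example}

\end{document}
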